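\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\numberwithin{equation}{section}
\newcommand{\pa}[1]{\overline{#1}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\title{A Short Proof of the Drinfeld Presentation\\ of the Yangian $Y(\mathfrak{gl}_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

We give a short proof of Gow's presentation of the Yangian $Y(\gl_{m|n})$ by Gauss generators, for all
$m$ and $n$. The relations are found by applying two families of inner derivations to the equation
$T(u)=F(u)D(u)E(u)$. The proof needs no quasideterminants, no maps between Yangians of different ranks and
no low-rank cases, and it does not assume a Poincar\'e-Birkhoff-Witt theorem.

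\section{Introduction}
Let $m,n\ge0$ and $N=m+n\ge1$. Give the indices $i\le m$ the parity $\pa i=0$ and the indices $i>m$ the
parity $\pa i=1$, and put $\kappa_i=(-1)^{\pa i}$. The Yangian $Y=Y(\gl_{m|n})$ has generators
$t_{ij}^{(r)}$ of parity $\pa i+\pa j$, where $1\le i,j\le N$ and $r\ge1$. In terms of the series
$t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$, its relations as a superalgebra over $\mathbb C$ are
\begin{equation}\label{rtt}
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{\pa i\,\pa j+\pa i\,\pa k+\pa j\,\pa k}
\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr).
\end{equation}
Brackets are supercommutators, and $|a|$ is the parity of $a$. We put $T(u)=(t_{ij}(u))$, denote the matrix
units by $I_{ij}$, and multiply matrices without signs. The coefficient of $u^0$ in \eqref{rtt} is
\begin{equation}\label{adj}
[t_{ij}^{(1)},t_{kl}(v)]=(-1)^{\pa i\,\pa j+\pa i\,\pa k+\pa j\,\pa k}
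\bigl(\delta_{kj}t_{il}(v)-\delta_{il}t_{kj}(v)\bigr).
\end{equation}
In particular, $\kappa_iI_{ij}\mapsto t_{ij}^{(1)}$ is a homomorphism of Lie superalgebras $\gl_{m|n}\to Y$.

We use three standard structures on $Y$. First, it is a bialgebra \cite{N1}, with
\[
\Delta\, t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u),\qquad \varepsilon\, t_{ij}(u)=\delta_{ij},
\]
where the tensor product is that of superalgebras. This is the only fact about $Y$ that we quote. Second, it
has the vector representation
\[
\rho:Y\to \mathrm{End}(\mathbb C^{m|n})[x],\qquad t_{ij}^{(r)}\mapsto\kappa_iI_{ij}\,x^{r-1}.
\]
Indeed, this substitution turns \eqref{rtt} into the commutation rule of the matrices $\kappa_iI_{ij}$,
multiplied by $(v-x)^{-1}-(u-x)^{-1}$. Third, it has a transposition $\tau$, with
$\tau\, t_{ij}(u)=t_{ji}(u)$ and $\tau(ab)=\tau(b)\tau(a)$, without signs. This is well defined because it
takes \eqref{rtt} to the relation with indices $(j,i,l,k)$, multiplied by
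$-(-1)^{(\pa i+\pa j)(\pa k+\pa l)}$.

Nazarov defined $Y$ in \cite{N1}. For $n=0$, the passage to Drinfeld's generators \cite{D} was proved by
Brundan and Kleshchev \cite{BK}, and Gow \cite[Theorem 3]{G} extended it to all $m$ and $n$. The later
versions of Peng \cite{P}, Tsymbaliuk \cite{T}, and Chang and Hu \cite{CH} use the same method. One commutes
$T(u)$ with $T(v)^{-1}$ to find identities in two and three spectral parameters in small rank, and transports
them by maps between Yangians. One then computes the leading term of the bracket of every pair of positive
root vectors, and appeals to a Poincar\'e-Birkhoff-Witt theorem for $Y$ proved beforehand.

Our proof of Gow's result, Theorem \ref{main} below, also verifies the relations and then passes to graded
algebras, but each part requires less. One matrix identity gives the brackets of $e_j^{(1)}$ with all the
Gauss generators, in every rank and parity (Section \ref{gauss}). The same identity gives derivations that
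raise superscripts (Section \ref{shift}), and these produce the remaining relations
(Section \ref{relations}). For injectivity we only bracket root vectors with simple ones
(Section \ref{presentation}), and linear independence is tested in the representation $\rho$
(Section \ref{primitive}).

Several ideas are borrowed. Raising superscripts by inner derivations is due to Levendorskii \cite{L}; see
also \cite{GNW}, and \cite{JLM} for its use on Serre relations. In those papers the derivations come from
Drinfeld-type relations, whereas here they are obtained directly from \eqref{rtt}. Lemma \ref{indep} is a
classical argument on primitive elements \cite{MM}, and its use together with $\rho$ condenses Nazarov's
proof of the Poincar\'e-Birkhoff-Witt theorem \cite{N2}. The two short calculations that end the proof of
Lemma \ref{strings} are essentially those of \cite{BK,G}.

\section{Primitive Elements of the Graded Yangian}\label{primitive}
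Filter $Y$ by $\deg t_{ij}^{(r)}=r-1$. The maps $\Delta$, $\varepsilon$ and $\rho$ respect this filtration,
with $\deg x=1$. So $\gr Y$ is a bialgebra with a homomorphism $\gr\rho$ to
$\mathrm{End}(\mathbb C^{m|n})[x]$. By the formula for $\Delta$, the class $y$ of $t_{ij}^{(r)}$ in degree
$r-1$ is \emph{primitive}, that is, $\Delta y=y\otimes1+1\otimes y$. Brackets of primitive elements are
primitive.

Given a totally ordered family of even and odd elements, an \emph{ordered monomial} is a product of its
members in weakly increasing order in which no odd member is repeated.

\begin{lemma}\label{indep}
The ordered monomials in a linearly independent family of primitive elements of $\gr Y$ are linearly
independent.
\end{lemma}
\begin{proof}
For $k\ge1$, let $\Delta_k$ be the iterated coproduct $\gr Y\to(\gr Y)^{\otimes k}$ followed by
$(\mathrm{id}-\varepsilon)^{\otimes k}$. The iterated coproduct of a product $y_1\cdots y_p$ of primitive
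elements has one term for each distribution of the factors among the $k$ places, and
$(\mathrm{id}-\varepsilon)^{\otimes k}$ kills the terms with an empty place. Hence
$\Delta_k(y_1\cdots y_p)=0$ for $p<k$, while
\[
\Delta_k(y_1\cdots y_k)=\sum_{w\in S_k}\pm\,y_{w(1)}\otimes\cdots\otimes y_{w(k)},
\]
the sign being that of the induced permutation of the odd factors. For an ordered monomial this sum is
nonzero, since only even factors repeat. Different ordered monomials of length $k$ involve disjoint sets of
linearly independent tensors. So $\Delta_k$ does not vanish on a nontrivial combination of ordered monomials
whose greatest length is $k$.
\end{proof}

\section{Differentiating the Gauss Decomposition of $T(u)$}\label{gauss}
Write
\[
T(u)=F(u)D(u)E(u),
\]
where $F=(f_{ij})$ is lower unitriangular, $D=\mathrm{diag}(d_1,\dots,d_N)$, $E=(e_{ij})$ is upper
unitriangular, and each factor has constant term $1$. A superscript $(r)$ always denotes the coefficient of
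$u^{-r}$. The factors exist and are unique, because in order $u^{-r}$ the equation reads
\begin{equation}\label{rec}
T^{(r)}=F^{(r)}+D^{(r)}+E^{(r)}+\bigl(\text{products of earlier coefficients, with superscripts adding to }r\bigr).
\end{equation}
Their $(i,j)$ entries have parity $\pa i+\pa j$. Put $e_j=e_{j,j+1}$, $f_j=f_{j+1,j}$ and $d_i'=d_i^{-1}$.
Then $d_1=t_{11}$, $e_j^{(1)}=t_{j,j+1}^{(1)}$ and $f_j^{(1)}=t_{j+1,j}^{(1)}$. By uniqueness, $\tau$ fixes
$d_i$ and exchanges $e_j$ with $f_j$.

The following notation absorbs the signs. For an even or odd $a\in Y$, let $\underline a$ be the diagonal
matrix with $k$th entry $(-1)^{|a|\pa k}a$, and put $\partial_aZ=\underline aZ-Z\underline a$. Thus
$\underline a\,\underline b=\underline{ab}$, and $\partial_a$ obeys the ordinary Leibniz rule. If the entries
$z_{kl}$ of $Z$ have parity $\pa k+\pa l$, then
\[
(\partial_aZ)_{kl}=(-1)^{|a|\pa k}[a,z_{kl}].
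\]
So \eqref{rtt} becomes
\[
(u-v)(-1)^{\pa i\,\pa j}\,\partial_{t_{ij}(u)}T(v)=T(u)I_{ji}T(v)-T(v)I_{ji}T(u).
\]
Take the coefficients of $u^0$ and $u^{-1}$, and rename $v$ as $u$. With $T=T(u)$ and $X=T^{(1)}$, we get
\begin{align}
(-1)^{\pa i\,\pa j}\,\partial_{t_{ij}^{(1)}}T&=I_{ji}T-TI_{ji},\label{lax0}\\
\kappa_i\,\partial_{t_{ii}^{(2)}}T&=(u+X)I_{ii}T-TI_{ii}(u+X).\label{lax1}
\end{align}

\begin{lemma}\label{diff}
Suppose that $\partial_aT=AT-TB$, and let $M=(F^{-1}AF)D-D(EBE^{-1})$. Then
\[
M_{kk}=(-1)^{|a|\pa k}[a,d_k],\quad M_{k,k+1}=(-1)^{|a|\pa k}d_k[a,e_k],\quad
M_{k+1,k}=(-1)^{|a|\pa{k+1}}[a,f_k]d_k.
\]
\end{lemma}
\begin{proof}
By the Leibniz rule,
\[
M=F^{-1}(\partial_aT)E^{-1}=F^{-1}(\partial_aF)D+\partial_aD+D(\partial_aE)E^{-1}.
\]
The three terms are strictly lower triangular, diagonal and strictly upper triangular. The unitriangular
factors $F^{-1}$ and $E^{-1}$ do not affect the entries next to the diagonal.
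\end{proof}

\begin{lemma}\label{first}
Put $c_{ij}=\kappa_i(\delta_{ij}-\delta_{i,j+1})$. Then
\begin{align}
[d_i(u),e_j^{(1)}]&=c_{ij}\,d_i(u)e_j(u),\label{b1}\\
[e_j^{(1)},f_k(u)]&=\delta_{jk}\,\kappa_{j+1}\bigl(1-d_{j+1}(u)d_j(u)^{-1}\bigr),\label{b2}\\
[e_j^{(1)},e_j(u)]&=\kappa_j\,e_j(u)^2,\label{b3}\\
[e_j(u),e_{j+1}^{(1)}]-[e_j^{(1)},e_{j+1}(u)]&=\kappa_{j+1}\,e_j(u)e_{j+1}(u).\label{b4}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{lax0}, Lemma \ref{diff} applies to $a=e_j^{(1)}$ with $A=B=\eta I_{j+1,j}$, where
$\eta=(-1)^{\pa j\cdot\pa{j+1}}$. Write $E^{-1}=(e'_{kl})$, so that $e'_{j,j+1}=-e_j$ and
$e'_{j,j+2}=e_je_{j+1}-e_{j,j+2}$. Since $F$ is lower unitriangular,
\[
\eta M_{kl}=\delta_{k,j+1}\delta_{lj}\,d_j-d_k\,e_{k,j+1}\,e'_{jl}\qquad\text{for }l\ge k-1,
\]
and this vanishes unless $k\le j+1$ and $l\ge j$. The sign $\eta(-1)^{|a|\pa k}$ equals $\kappa_k$ for
$k=j,j+1$, and equals $\kappa_j(-1)^{|a||e_{j-1}|}$ for $k=j-1$. The diagonal of $M$ now gives \eqref{b1},
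and the subdiagonal gives \eqref{b2}. The superdiagonal entries in rows $j$, $j-1$ and $j+1$ give
\eqref{b3} and
\[
[e_{j-1}(u),e_j^{(1)}]=\kappa_j\,e_{j-1,j+1}(u),\qquad
[e_j^{(1)},e_{j+1}(u)]=\kappa_{j+1}\bigl(e_{j,j+2}(u)-e_j(u)e_{j+1}(u)\bigr).
\]
Replace $j$ by $j+1$ in the first of these and subtract the second to obtain \eqref{b4}.
\end{proof}

\section{Shift Derivations of the Yangian}\label{shift}
Next we apply Lemma \ref{diff} to \eqref{lax1}, after subtracting a Casimir element to make $A$ and $B$
triangular.

\begin{lemma}\label{sigma}
For $1\le j<N$ there is an even derivation $\sigma_j$ of $Y$ such that, for all $i$, $k$ and $r$,
\[
\sigma_j\,d_i^{(r)}=0,\qquad \sigma_j\,e_k^{(r)}=\delta_{jk}\,e_k^{(r+1)},\qquad
\sigma_j\,f_k^{(r)}=-\delta_{jk}\,f_k^{(r+1)}.
\]
\end{lemma}
\begin{proof}
All sums in this proof run over $1,\dots,j$. Put
\[
P=\sum_iI_{ii},\qquad \lambda=\sum_i\kappa_i,\qquad C_1=\sum_i\kappa_it_{ii}^{(1)},\qquad
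C_2=\sum_{i,k}\kappa_it_{ik}^{(1)}t_{ki}^{(1)}.
\]
By \eqref{lax0}, the matrices $J_{ik}=(-1)^{\pa i\,\pa k}\,\underline{t_{ik}^{(1)}}-I_{ki}$ commute with $T$.
Multiplying out, we find
\[
\kappa_iJ_{ik}J_{ki}=\kappa_i\,\underline{t_{ik}^{(1)}t_{ki}^{(1)}}-t_{ik}^{(1)}I_{ik}-t_{ki}^{(1)}I_{ki}+\kappa_iI_{kk}.
\]
Therefore $T$ commutes with
\[
\sum_{i,k}\kappa_iJ_{ik}J_{ki}+\lambda\sum_iJ_{ii}=\underline{C_2+\lambda C_1}-2PXP.
\]
Let $z=\sum_i\kappa_it_{ii}^{(2)}-\frac12(C_2+\lambda C_1)$ and $\sigma_j=\ad z$. Summing \eqref{lax1} over
$i$, we get $\partial_zT=AT-TB$ with
\[
A=uP+(1-P)XP,\qquad B=uP+PX(1-P).
\]
The matrix $F^{-1}AF$ is lower triangular with diagonal $uP$, and its $(k+1,k)$ entry is
$\delta_{jk}(f_j^{(1)}-uf_j(u))$. Likewise $EBE^{-1}$ is upper triangular with diagonal $uP$, and its
$(k,k+1)$ entry is $\delta_{jk}(e_j^{(1)}-ue_j(u))$. By Lemma \ref{diff},
\[
\sigma_jd_k(u)=0,\qquad\sigma_je_k(u)=\delta_{jk}\bigl(ue_j(u)-e_j^{(1)}\bigr),\qquad
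\sigma_jf_k(u)=-\delta_{jk}\bigl(uf_j(u)-f_j^{(1)}\bigr).\qedhere
\]
\end{proof}

\section{Relations in $Y(\gl_{m|n})$}\label{relations}
The \emph{transpose} of a relation among the $d$'s and $e$'s is obtained by replacing each $e$ with $f$ and
reversing all products and brackets.

\begin{proposition}\label{rels}
For all admissible indices, the following relations hold in $Y$:
\begin{gather}
d_i^{(0)}=1,\qquad\sum_{p=0}^rd_i^{(p)}d_i'^{\,(r-p)}=\delta_{r0},\label{inv}\\
[d_i^{(r)},d_l^{(s)}]=0,\label{dd}\\
[e_j^{(r)},f_k^{(s)}]=-\delta_{jk}\,\kappa_{j+1}\sum_{p=0}^{r+s-1}d_j'^{\,(p)}d_{j+1}^{(r+s-1-p)}.\label{ef}
\end{gather}
So do the following relations and their transposes:
\begin{gather}
[d_i^{(r)},e_j^{(s)}]=c_{ij}\sum_{p=0}^{r-1}d_i^{(p)}e_j^{(r+s-1-p)},\label{de}\\
[e_m^{(r)},e_m^{(s)}]=0,\label{odd}\\
[e_j^{(r)},e_j^{(s)}]=\kappa_j\Bigl(\,\sum_{p=1}^{s-1}e_j^{(p)}e_j^{(r+s-1-p)}
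-\sum_{p=1}^{r-1}e_j^{(p)}e_j^{(r+s-1-p)}\Bigr)\qquad(j\ne m),\label{even}\\
[e_j^{(r+1)},e_{j+1}^{(s)}]-[e_j^{(r)},e_{j+1}^{(s+1)}]=\kappa_{j+1}\,e_j^{(r)}e_{j+1}^{(s)},\label{near}\\
[e_j^{(r)},e_k^{(s)}]=0\qquad(|j-k|>1),\label{far}\\
[[e_j^{(r)},e_k^{(s)}],e_k^{(t)}]+[[e_j^{(r)},e_k^{(t)}],e_k^{(s)}]=0\qquad(j\ne k),\label{cubic}\\
[[e_{m-1}^{(r)},e_m^{(1)}],[e_m^{(1)},e_{m+1}^{(s)}]]=0.\label{quartic}
\end{gather}
\end{proposition}

\begin{remark}
These are the relations of \cite[Theorem 3]{G}. The sign in \eqref{near} and in its transpose is printed
there as $\kappa_j$, which differs from ours only for $j=m$. This is a misprint, noted in \cite{T}; the
corresponding identity of series in \cite{G} has $\kappa_{j+1}$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{rels}]
Relation \eqref{inv} holds by definition, and each transpose follows from its original by applying $\tau$.
We take the other relations in three groups.

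\medskip\noindent
\emph{Relations \eqref{de}, \eqref{near}, \eqref{far} and \eqref{quartic}.}
For $s=1$, relation \eqref{de} is \eqref{b1}, and applying $\sigma_j$ raises $s$ by one. In the other three,
the derivations of Lemma \ref{sigma} raise $r$ and $s$ independently, so we may assume that $r=s=1$. Then
\eqref{near} is the coefficient of $u^{-2}$ in \eqref{b4}. Relations \eqref{far} and \eqref{quartic} follow
from the identities $[I_{j,j+1},I_{k,k+1}]=0$ and $[I_{m-1,m+1},I_{m,m+2}]=0$ in $\gl_{m|n}$.

\medskip\noindent
\emph{Relations \eqref{odd}, \eqref{even} and \eqref{cubic}.}
Suppose that elements $R(p,q)\in Y$, for $p,q\ge1$, satisfy
\begin{equation}\label{principle}
\sigma R(p,q)=R(p+1,q)+R(p,q+1),\qquad R(1,s)=\gamma\sum_{p+q=s}R(p,q)\quad(s\ge1)
\end{equation}
for some linear map $\sigma$ and scalar $\gamma$. Then they all vanish. Indeed, assume that $R(p,q)=0$
whenever $p+q=s$, which is vacuous for $s=1$. Then $R(1,s)=0$, and $R(p+1,q)=-R(p,q+1)$ for $p+q=s$. This
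gives the same assertion for $s+1$.

For \eqref{odd}, let $R(p,q)=[e_m^{(p)},e_m^{(q)}]$ and $\sigma=\sigma_m$. As $e_m$ is odd, \eqref{b3} gives
the second condition in \eqref{principle}, with $\gamma=\kappa_m/2$.

For \eqref{even}, let $R(r,s)$ be the left side minus the right side, and let $\sigma=\sigma_j$. By
\eqref{b3}, the second condition holds with $\gamma=0$. To check the first, use the linear map
$\mathbb C[x,y]\to Y$ sending $x^py^q$ to $e_j^{(p+1)}e_j^{(q+1)}$. It turns multiplication by $x+y$ into
$\sigma_j$, and $R(p+1,q+1)$ is the image of the polynomial
\[
(x^py^q-x^qy^p)\Bigl(1+\frac{\kappa_j}{x-y}\Bigr).
\]

For \eqref{cubic}, the derivation $\sigma_j$ reduces us to $r=1$. Let $R(s,t)$ be the left side, and let
$\sigma=\sigma_k$. From $\gl_{m|n}$ we have $[[e_j^{(1)},e_k^{(1)}],e_k^{(1)}]=0$. Choose
$i\in\{k,k+1\}\setminus\{j,j+1\}$, so that $c_{ij}=0$ and $c=c_{ik}=\pm1$. By \eqref{b1}, the map
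$a\mapsto d_i(u)^{-1}a\,d_i(u)$ takes this identity to
\[
\bigl[[e_j^{(1)},\,e_k^{(1)}-c\,e_k(u)],\;e_k^{(1)}-c\,e_k(u)\bigr]=0.
\]
The coefficient of $u^{-s}$ is the second condition in \eqref{principle}, with $\gamma=c/2$.

\medskip\noindent
\emph{Relations \eqref{dd} and \eqref{ef}.}
Put $h_j(u)=d_{j+1}(u)d_j(u)^{-1}$. Then
\begin{equation}\label{efh}
[e_j^{(r)},f_k^{(s)}]=-\delta_{jk}\,\kappa_{j+1}\,h_j^{(r+s-1)}.
\end{equation}
For $r=1$ this is \eqref{b2}. Applying $\sigma_j$ to \eqref{efh} gives
$[e_j^{(r+1)},f_k^{(s)}]=\delta_{jk}[e_j^{(r)},f_k^{(s+1)}]$, which is the inductive step. So \eqref{ef}
will follow from \eqref{dd}.

For $\psi\in\mathbb C[x][[u^{-1}]]$, let $e_j\langle\psi\rangle$ and $f_j\langle\psi\rangle$ be obtained by
replacing each $x^p$ with $e_j^{(p+1)}$ and $f_j^{(p+1)}$, respectively. With $\phi=1-c_{ij}/(u-x)$, relation
\eqref{de} and its transpose say that
\[
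d_i(u)^{-1}e_j\langle\psi\rangle\,d_i(u)=e_j\langle\phi\psi\rangle,\qquad
d_i(u)^{-1}f_j\langle\chi\rangle\,d_i(u)=f_j\langle\phi^{-1}\chi\rangle.
\]
By \eqref{efh}, the bracket $[e_j\langle\psi\rangle,f_j\langle\chi\rangle]$ depends only on the product
$\psi\chi$, so it commutes with $d_i(u)$. Hence every $d_i(u)$ commutes with every $h_j(v)$. Also,
\eqref{rtt} gives $(u-v-\kappa_1)[d_1(u),d_1(v)]=0$, and looking at the highest power of $u$ shows that
$[d_1(u),d_1(v)]=0$. Thus $d_1(u)$ commutes with
\[
d_l(v)=h_{l-1}(v)\cdots h_1(v)\,d_1(v)
\]
for every $l$. It follows that each $d_i(u)$ commutes with $d_1(v)$, and so with all the factors of this
product. This proves \eqref{dd}.
\end{proof}

\section{Presentation of $Y(\gl_{m|n})$}\label{presentation}
We need one more lemma, about the leading terms of the relations \eqref{odd}--\eqref{quartic}.

\begin{lemma}\label{strings}
Let $\mathfrak n$ be a Lie superalgebra generated by elements $e_{j,r}$ $(1\le j<N,\ r\ge0)$, which are odd
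for $j=m$ and even otherwise. Suppose that
\begin{gather}
[e_{j,r},e_{k,s}]=0\qquad(|j-k|\ne1),\label{g1}\\
[e_{j,r+1},e_{k,s}]=[e_{j,r},e_{k,s+1}]\qquad(|j-k|=1),\label{g2}\\
[[e_{j,r},e_{k,s}],e_{k,t}]+[[e_{j,r},e_{k,t}],e_{k,s}]=0\qquad(|j-k|=1),\label{g3}\\
[[e_{m-1,r},e_{m,0}],[e_{m,0},e_{m+1,s}]]=0.\label{g4}
\end{gather}
Then $\mathfrak n$ is spanned by the elements
\[
e_{[i,j],r}=[\cdots[[e_{i,r},e_{i+1,0}],e_{i+2,0}],\dots,e_{j,0}]\qquad(1\le i\le j<N,\ r\ge0).
\]
\end{lemma}
\begin{proof}
By a \emph{string} we mean any bracketing of a sequence of letters
$e_{i,r_i},e_{i+1,r_{i+1}},\dots,e_{j,r_j}$. The Jacobi identity gives $[[a,b],c]=[a,[b,c]]$ whenever
$[a,c]=0$. So by \eqref{g1} a string does not depend on its bracketing. We may therefore bracket any two
neighbouring letters first, and then \eqref{g2} shows that the string equals $e_{[i,j],r}$ with
$r=r_i+\dots+r_j$.

It remains to show that the span of the strings is stable under each $\ad e_{k,s}$. If $k=i-1$ or $k=j+1$,
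the bracket of $e_{k,s}$ with $e_{[i,j],r}$ is a longer string, up to sign. If $k<i-1$ or $k>j+1$, it is zero
by \eqref{g1}. We claim that it is also zero when $i\le k\le j$. Bracket the string so that those of its
letters with first index in $\{k-1,k,k+1\}$ are combined first, into a string $w$. The other letters
supercommute with $e_{k,s}$, so it suffices to prove that $[w,e_{k,s}]=0$.

If $w$ has one letter, this is \eqref{g1}. If it has two, then $w=\pm[e_{l,p},e_{k,0}]$ with $l=k\pm1$, and
\eqref{g3} and \eqref{g2} give
\begin{equation}\label{two}
[[e_{l,p},e_{k,0}],e_{k,s}]=-[[e_{l,p},e_{k,s}],e_{k,0}]=-[[e_{l,p+s},e_{k,0}],e_{k,0}]=0.
\end{equation}
If it has three, then $w=[[a,b],e_{k+1,0}]$ with $a=e_{k-1,p}$ and $b=e_{k,0}$. Put $c=e_{k+1,s}$. By
\eqref{two} and \eqref{g2},
\[
[w,e_{k,s}]=[[a,b],[e_{k+1,0},e_{k,s}]]=\pm[[a,b],[b,c]].
\]
For $k=m$ this vanishes by \eqref{g4}. Otherwise $b$ is even and $(\ad b)^2$ kills $a$ and $c$, so
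$2[[b,a],[b,c]]=(\ad b)^2[a,c]=0$.
\end{proof}

\begin{theorem}[Gow]\label{main}
Let $\widehat Y$ be the associative superalgebra over $\mathbb C$ with generators $d_i^{(r)}$,
$d_i'^{\,(r)}$, $e_j^{(r)}$, $f_j^{(r)}$ $(1\le i\le N,\ 1\le j<N,\ r\ge1)$, of which only the $e_m^{(r)}$
and $f_m^{(r)}$ are odd, and with defining relations \eqref{inv}--\eqref{quartic} and the transposes of
\eqref{de}--\eqref{quartic}. Then sending each generator to the corresponding Gauss coefficient defines an
isomorphism $\varphi:\widehat Y\to Y(\gl_{m|n})$.
\end{theorem}
\begin{proof}
The homomorphism $\varphi$ exists by Proposition \ref{rels}. Its image contains the coefficients of
$t_{11}(u)=d_1(u)$. By \eqref{adj},
\[
[e_l^{(1)},t_{1l}(u)]=\pm t_{1,l+1}(u),\qquad
[f_k^{(1)},t_{kl}(u)]=\pm\bigl(t_{k+1,l}(u)-\delta_{k+1,l}\,t_{kk}(u)\bigr).
\]
So the image contains the coefficients of the first row of $T(u)$, and then those of each later row in turn.
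Thus $\varphi$ is surjective.

By \eqref{inv}, the algebra $\widehat Y$ is generated by the $d_i^{(r)}$, $e_j^{(r)}$ and $f_j^{(r)}$. Filter
it by giving these the degree $r-1$, and let $d_{i,r-1}$, $e_{j,r-1}$ and $f_{j,r-1}$ be their classes in
$\gr\widehat Y$. In both $\widehat Y$ and $Y$, a product of two or more generators with superscripts adding to
$r$ has degree at most $r-2$. So \eqref{rec} shows that $\varphi$ respects the filtrations, and that
$\gr\varphi$ sends $d_{i,r}$, $e_{j,r}$ and $f_{j,r}$ to the classes of $t_{ii}^{(r+1)}$,
$t_{j,j+1}^{(r+1)}$ and $t_{j+1,j}^{(r+1)}$.

For the same reason $d_i'^{\,(r+1)}$ has class $-d_{i,r}$, and the products of generators on the right sides
of the relations disappear in $\gr\widehat Y$. Hence the $e_{j,r}$ satisfy \eqref{g1}--\eqref{g4}, and so do
the $f_{j,r}$. The $d_{i,r}$ commute with one another, and
\begin{gather*}
[d_{i,r},e_{j,s}]=c_{ij}\,e_{j,r+s},\qquad[d_{i,r},f_{j,s}]=-c_{ij}\,f_{j,r+s},\\
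[e_{j,r},f_{k,s}]=\delta_{jk}\,\kappa_{j+1}(d_{j,r+s}-d_{j+1,r+s}).
\end{gather*}
Let $\mathfrak h$ be the span of the $d_{i,r}$, and let $\mathfrak n^+$ and $\mathfrak n^-$ be the Lie
superalgebras generated by the $e_{j,r}$ and the $f_{j,r}$, respectively. Induction on the length of a
bracket gives
\[
[\mathfrak h,\mathfrak n^\pm]\subseteq\mathfrak n^\pm,\qquad
[f_{k,s},\mathfrak n^+]\subseteq\mathfrak h+\mathfrak n^+,\qquad
[e_{k,s},\mathfrak n^-]\subseteq\mathfrak h+\mathfrak n^-.
\]
So $\mathfrak n^-+\mathfrak h+\mathfrak n^+$ is the Lie superalgebra generated by all these classes. By
Lemma \ref{strings} it is spanned by the family
\[
\mathcal B=\{\,d_{i,r},\ e_{[i,j],r},\ f_{[i,j],r}\,\}.
\]
Order $\mathcal B$ in any way. Its ordered monomials span $\gr\widehat Y$, because modulo shorter products we
may interchange two factors, up to sign, and discard the square of an odd one.

The map $\gr\varphi$ sends $\mathcal B$ to a family of primitive elements of $\gr Y$. This family is linearly
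independent, since $\gr\rho$ takes it to
\[
\pm I_{ii}\,x^r,\qquad\pm I_{i,j+1}\,x^r,\qquad\pm I_{j+1,i}\,x^r.
\]
By Lemma \ref{indep}, $\gr\varphi$ sends the spanning family of ordered monomials to a linearly independent
family. Hence $\gr\varphi$ is injective, and so is $\varphi$.
\end{proof}

\begin{remark}
We never used that the even indices precede the odd ones. The proof therefore applies to any sequence of
parities, if every $j$ with $\pa j\ne\pa{j+1}$ is given the role of $m$; compare \cite{P,T}.
\end{remark}

\end{document}
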